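\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Collision-free periodic solutions]{Collision-free periodic solutions of prescribed energy in the planar perturbed Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the prescribed energy problem for planar potentials with a Newtonian singularity. Collision-free periodic solutions are known to exist for singularities of order greater than one, while the Newtonian case has remained open. We first show that existence fails in this case: an arbitrarily small perturbation of the Kepler problem, analytic on the Hill region, can leave just two periodic orbits on an energy level, both with collision. We then prove that, under a convexity condition, a level has either infinitely many collision-free periodic solutions or exactly two periodic orbits, both with collision. The condition holds for all small smooth perturbations, and for every smooth perturbation at low energies.
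\end{abstract}

\maketitle

\section{Introduction}

This paper is about periodic solutions of
\begin{equation}\label{eq;newton}
\ddot x=\nabla U(x),\qquad x\in\R^d\setminus\{0\},\quad d\ge2,
\end{equation}
where $U$ has a weak attracting singularity at the origin:
\begin{equation}\label{eq;U0}\tag{U0}
\begin{cases}
U\in C^2(\R^d\setminus\{0\},\R^+), & U,\ \nabla U\to0\ \text{ as } |x|\to\infty;\\
U(x)=|x|^{-\alpha}+W(x), & \alpha\in(0,2);\\
|x|^{\alpha+k}D^kW(x)\to0, & \text{as } x\to0,\ \ k=0,1,2.
\end{cases}
\end{equation}
The \emph{prescribed energy problem} asks for a periodic solution on which
\begin{equation}\label{eq;energy}
h=\tfrac12|\dot x|^2-U(x)
\end{equation}
takes a given negative value.

Since $\alpha<2$, a loop can pass through the origin with finite action. Variational methods therefore produce generalized solutions, which may have collisions; see Bahri and Rabinowitz \cite{BR89} for fixed period, and Ambrosetti and Coti Zelati \cite{AC90}, \cite{AC93} for fixed energy. The main problem is to find solutions without collision. For potentials of the above kind, Tanaka \cite{Ta93} did this by Morse index estimates when $d\ge4$ and $\alpha\in(1,2)$, and when $d=3$ and $\alpha\in(4/3,2)$. Under somewhat different hypotheses, Shibayama \cite{Sh17} reached all $d\ge2$ and $\alpha\in(1,2)$.

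These results stop just short of the Newtonian exponent $\alpha=1$. There Gordon \cite{Go77} showed that the Kepler ellipses and the collision orbits of the same period have equal action, so a perturbation may favour the latter; see also \cite{CST91} for the fixed period problem and \cite{HK24} for the Stark problem. The recent mountain pass version of Marchal's lemma due to Meng \cite{Me26} does include $\alpha=1$, but it concerns fixed time and needs $d\ge3$. For small $W$, Moser \cite{Mo70} and Ambrosetti and Bessi \cite{AB92} obtain at least two periodic orbits of the regularized flow, but these may collide. To our knowledge the following questions have remained open, even for arbitrarily small smooth $W$:

\begin{enumerate}
\item[(Q1):] \emph{when $\alpha=1$, does every negative energy level carry a collision-free periodic solution?}
\item[(Q2):] \emph{if not, what do the exceptional levels look like?}
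\end{enumerate}

We study them in the plane, for a perturbation which is regular at the centre:
\begin{equation}\label{eq;U1}\tag{U1}
d=2,\qquad U(x)=|x|^{-1}+W(x),\qquad W\in C^\infty(\R^2).
\end{equation}
To state the results, identify $\R^2$ with $\C$ and put
\begin{equation}\label{eq;P}
P(z)=-|z|^2\big(h+W(z^2)\big).
\end{equation}
Away from the origin, the Levi-Civita substitution $x=z^2$, $dt=2|z|^2ds$ turns the solutions of \eqref{eq;newton} with energy $h$ into the solutions of
\begin{equation}\label{eq;LC}
z''=-\nabla P(z),\qquad \tfrac12|z'|^2+P(z)=1,
\end{equation}
where the prime means $d/ds$. This system is smooth at $z=0$. Let $D$ be the component of $\{P\le1\}$ containing $0$. Its image under $z\mapsto z^2$ is the part of the Hill region that surrounds the centre.

\begin{dfn}\label{dfn;orbit}
A \textbf{periodic orbit} of energy $h$ is a periodic solution of \eqref{eq;LC} in $D$, up to time translation and the sign of $z$. It is \textbf{collision-free} if $z$ never vanishes, and it is a \textbf{collision-brake orbit} if each of $z$ and $z'$ vanishes at some instant.
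\end{dfn}

Thus the collision-free periodic orbits are the classical periodic solutions of \eqref{eq;newton} in that part of the Hill region. Our first result gives a negative answer to (Q1). Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$.

\begin{thm}\label{thm;example}
There are a constant $c_0>0$ and a function $W_*(x)=\frac13x_1+O(|x|^2)$, real analytic near the origin of $\R^2$, with the following property. If $0<c<c_0$ and $e^c$ is irrational, then the potential
$$U_c(x)=\frac1{|x|}+\chi(|x|)\,W_*(cx)$$
has no collision-free periodic solution of energy $-\frac12$. It has exactly two periodic orbits of this energy, and they are collision-brake orbits on the two halves of the $x_1$-axis.
\end{thm}

\begin{rem}
For small $c$ the potential $U_c$ satisfies \eqref{eq;U0} and \eqref{eq;U1}. It is the Kepler potential for $|x|\ge4$, and $U_c-|x|^{-1}\to0$ in $C^\infty$ as $c\to0$. Hence no pinching condition can restore existence, and in the plane Moser's lower bound of two is attained. Other negative energies are reached by scaling.

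Among $\alpha\in(0,2)$, only $\alpha=1$ admits such examples. Indeed, the circular orbit of $|x|^{-\alpha}$ has transverse multipliers $e^{\pm2\pi i\sqrt{2-\alpha}}$. They differ from $1$ when $\alpha\ne1$, and the orbit then survives every small perturbation.
\end{rem}

\begin{rem}
If $W$ is allowed to be discontinuous at the centre, as \eqref{eq;U0} permits, there is a simpler example. For $W=\varepsilon x_1/|x|$ on the Hill region, \eqref{eq;LC} is an anisotropic harmonic oscillator, and its frequency ratio can be made irrational. This correspondence is known in the physics literature, see \cite{NY08}. Under \eqref{eq;U1} the two frequencies at $z=0$ are always equal, so the irrational ratio has to come from the nonlinear terms.
\end{rem}

For (Q2) we assume that
\begin{equation}\label{eq;U2}\tag{U2}
D \text{ is compact, and the Hessian of } P \text{ is positive definite on } D.
\end{equation}

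\begin{thm}\label{thm;dichotomy}
Under conditions \eqref{eq;U1} and \eqref{eq;U2}, exactly one of the following holds:
\begin{enumerate}
\item[(a).] there are infinitely many collision-free periodic orbits of energy $h$;
\item[(b).] there are exactly two periodic orbits of energy $h$, and both are collision-brake orbits.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor;small}
For any $W\in C^\infty(\R^2)$, the alternative of Theorem \ref{thm;dichotomy} holds
\begin{enumerate}
\item[(i).] for $|x|^{-1}+W$ at every sufficiently negative energy;
\item[(ii).] for $|x|^{-1}+\varepsilon W$ at a given $h<0$, whenever $|\varepsilon|$ is small enough.
\end{enumerate}
\end{cor}

\begin{rem}
The levels in Theorem \ref{thm;example} satisfy \eqref{eq;U2}, so case (b) does occur. By Theorem \ref{thm;dichotomy}, one collision-free periodic orbit, or three periodic orbits of any kind, force infinitely many collision-free ones. No symmetry or non-degeneracy is assumed.

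Under \eqref{eq;U2}, Hofer, Wysocki and Zehnder \cite{HWZ98} proved that \eqref{eq;LC} has two or infinitely many periodic orbits. Frauenfelder and Kang \cite{FK16} and Kang \cite{Ka18} proved such alternatives for symmetric orbits of reversible systems. These theorems do not give (a), because every collision orbit is itself symmetric under time reversal. Our proof shows that outside case (b) the collision orbits cannot account for all but finitely many periodic orbits.
\end{rem}

\begin{rem}
We do not settle (Q1) for $d\ge3$, nor the corresponding question for $\alpha<1$ and large $W$. We also do not know whether \eqref{eq;U2} can be dropped from Theorem \ref{thm;dichotomy}.
\end{rem}

\section{An energy level with only two periodic orbits}\label{sec;example}

Here we prove Theorem \ref{thm;example}. Two classical tools are used: separation in parabolic coordinates, and Abel's recovery of a potential from its period function, see \cite[\S12, \S48]{LL76}. For the Stark problem, the period functions of the two separated oscillators were studied in \cite{Fr23}.

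The idea is as follows. Analyticity of $W$ ties the two oscillators together, in such a way that their periods are $T(E)$ and $T(-E)$ for a single function $T$. Their energies add up to $1$. So the ratio of the periods is constant on the level as soon as $T$ is an exponential.

Define the entire functions
$$g(w)=\int_0^1e^{w(1-\tau^2)}\,d\tau=1+\tfrac23w+O(w^2),\qquad \Phi(w)=2w\,g(w)^2.$$
Let $G$ be the local inverse of $\Phi$ at $0$. It is holomorphic near some disc $|\zeta|\le r_0$, real on the real axis, and
\begin{equation}\label{eq;G}
G(\zeta)=\tfrac12\zeta-\tfrac13\zeta^2+O(\zeta^3).
\end{equation}
For $|x|<r_0$ set
\begin{equation}\label{eq;Wstar}
W_*(x)=\frac12-\frac1{2\pi i}\oint_{|\zeta|=r_0}\frac{G(\zeta)\,d\zeta}{\zeta^2-x_1\zeta-x_2^2/4}.
\end{equation}
The roots of the denominator are $\zeta_\pm=(x_1\pm|x|)/2$, and they lie inside the contour. Hence $W_*$ is real analytic, and the residue theorem gives
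\begin{equation}\label{eq;residue}
W_*(x)=\frac12-\frac{G(\zeta_+)-G(\zeta_-)}{|x|},\qquad x\ne0.
\end{equation}
Together with \eqref{eq;G}, this shows $W_*(x)=\frac13x_1+O(|x|^2)$.

For the rest of the section $h=-\frac12$, $U=U_c$, and $c>0$ is small.

\begin{lem}\label{lem;separate}
The set $\{P\le1\}$ equals $D$ and lies in $\{|z|^2<3\}$, and \eqref{eq;U2} holds. For $z=u+iv$ with $|z|^2\le3$,
$$P(z)=P_+(u)+P_-(v),\qquad\text{where } P_\pm(u)=\pm\frac1c\,G(\pm cu^2).$$
\end{lem}

\begin{proof}
At the point $x=cz^2$ we have $\zeta_+=cu^2$, $\zeta_-=-cv^2$ and $|x|=c|z|^2$. The formula for $P$ then follows from \eqref{eq;P} and \eqref{eq;residue}.

Since $\chi(|x|)W_*(cx)=O(c)$ uniformly, $P(z)\ge|z|^2(\frac12-O(c))>1$ for $|z|^2\ge3$. By \eqref{eq;G}, $P_\pm(u)\to u^2/2$ in $C^2([-\sqrt3,\sqrt3])$ as $c\to0$. So $P$ has positive definite Hessian on the disc $|z|^2\le3$, and $\{P\le1\}$ is a compact convex subset of it.
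\end{proof}

\begin{lem}\label{lem;period}
For $0<E\le1$, the solution of $u''=-P_\pm'(u)$ in $|u|<\sqrt3$ with $\frac12u'^2+P_\pm(u)=E$ has minimal period $2\pi e^{\pm cE}$.
\end{lem}

\begin{proof}
On $[-\sqrt3,\sqrt3]$ the function $P_\pm$ is even and strictly convex, vanishes at $0$, and exceeds $1$ at the endpoints. For $0\le y\le1$, the equation $P_\pm(u)=y$ is equivalent to $\pm cu^2=\Phi(\pm cy)$. Its non-negative root is therefore
$$u(y)=\sqrt{2y}\;g(\pm cy)=\frac1{\sqrt2}\int_0^y\frac{e^{\pm cw}}{\sqrt{y-w}}\,dw,$$
where we substituted $w=y(1-\tau^2)$. The area enclosed by the orbit in the phase plane is
$$
\begin{aligned}
\mathcal A(E)&=4\int_0^E\frac{u(y)\,dy}{\sqrt{2(E-y)}}
=2\int_0^Ee^{\pm cw}\int_w^E\frac{dy}{\sqrt{(E-y)(y-w)}}\,dw\\
&=2\pi\int_0^Ee^{\pm cw}\,dw.
\end{aligned}
$$
The minimal period is $\mathcal A'(E)=2\pi e^{\pm cE}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;example}]
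By Lemma \ref{lem;separate}, every solution $z=u+iv$ of \eqref{eq;LC} splits into two independent oscillators. Their energies satisfy $E_\pm\ge0$ and $E_++E_-=1$. If both are positive, then by Lemma \ref{lem;period} the ratio of the minimal periods of $u$ and $v$ is
$$\frac{2\pi e^{cE_+}}{2\pi e^{-cE_-}}=e^{c}.$$
This number is irrational, so $z$ is not periodic.

If $E_-=0$, then $z$ oscillates through the origin along the real axis. If $E_+=0$, it does so along the imaginary axis. These are two collision-brake orbits, and $x=z^2$ moves on the positive and the negative $x_1$-axis respectively.

Finally, a collision-free periodic solution of \eqref{eq;newton} would lift, over at most two periods, to a periodic solution of \eqref{eq;LC} without zeros. We have just seen that there is none.
\end{proof}

\begin{rem}
In \eqref{eq;Wstar} one may replace $x_2^2$ by $x_2^2+\dots+x_d^2$. A solution that starts at rest then stays in a plane through the $x_1$-axis. So in every dimension there are small perturbations of the Kepler problem for which each periodic solution of energy $-\frac12$ with an instant of rest has a collision.
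\end{rem}

\section{Reduction to a reversible map of the disc}\label{sec;section}

In this section we assume \eqref{eq;U1} and \eqref{eq;U2}. We construct a surface of section of Birkhoff's type over a collision-brake orbit and, as in \cite{Bi15}, factor the return map into two involutions.

The set $D$ is closed, connected and locally convex, hence convex. The function $P$ is even, and $0$ is its only critical point in $D$. The flow of \eqref{eq;LC} lives on
$$M=\{(z,p)\in D\times\C:\ \tfrac12|p|^2+P(z)=1\},\qquad p=z',$$
which is a strictly convex three-sphere around the origin of $\R^4$.

The first orbit is found by minimization, as is usual for librations (see \cite{Ko76}).

\begin{lem}\label{lem;chord}
There are $S>0$ and an odd solution $\gamma$ of \eqref{eq;LC} which is injective on $[-S,S]$, and whose velocity on this interval vanishes exactly at $\pm S$.
\end{lem}

\begin{proof}
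Consider the Jacobi metric $2(1-P)|dz|^2$ on $D$. In this metric the length of an arc of a solution is $\int|z'|^2ds$. Let $\rho(z)$ be the distance from $0$ to $z$. It is an even function, and it is $\sqrt2$-Lipschitz because $D$ is convex.

For $0<\delta<1$ take a shortest curve from $0$ to $D\cap\{P=1-\delta\}$. It is a geodesic, so it can be parametrized as a solution $\gamma_\delta:[0,S_\delta]\to D$. By minimality,
\begin{equation}\label{eq;minimal}
\rho(\gamma_\delta(s))=\int_0^s|\gamma_\delta'|^2,\qquad 0\le s\le S_\delta.
\end{equation}
Convexity gives $\langle\nabla P(z),z\rangle\ge P(z)$. Hence along any solution
$$\frac d{ds}\langle z,z'\rangle\le|z'|^2-P(z)=\tfrac32|z'|^2-1.$$
Both $\rho$ and $\langle z,z'\rangle$ are bounded. Integrating and using \eqref{eq;minimal}, we see that $S_\delta$ is bounded.

Along a sequence $\delta\to0$, the times $S_\delta$ and the initial velocities converge. The limit is a solution $\gamma$ on an interval $[0,S]$, with $\gamma(0)=0$ and $P(\gamma(S))=1$, which again satisfies \eqref{eq;minimal}. In particular $\gamma'(S)=0$. Zeros of $\gamma'$ are isolated, since $\nabla P\ne0$ on $\partial D$. So $\rho\circ\gamma$ is strictly increasing on $[0,S]$. A solution retraces its path after an instant of rest, and therefore $\gamma'\neq0$ on $[0,S)$.

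As $P$ is even and $\gamma(0)=0$, the solution $\gamma$ is odd. If $\gamma(s_1)=\gamma(s_2)$ with $s_1\ne s_2$ in $[-S,S]$, then comparing the values of $\rho$ gives $s_2=-s_1$. This forces $\gamma(s_1)=0$, hence $s_1=s_2=0$, a contradiction.
\end{proof}

The solution $\gamma$ has period $4S$ and is a collision-brake orbit. Let $\mathcal O\subset M$ be its trajectory, and let $\Gamma=\gamma([-S,S])$. The function $\gamma(S+s)$ is even in $s$, with $\gamma''(S)=-\nabla P(\gamma(S))\ne0$. So near $s=0$ it is a smooth regular function of $s^2$. Thus $\Gamma$ is a smooth embedded arc, orthogonal to $\partial D$ at its endpoints, and it cuts $D$ into two parts.

Parametrize $\Gamma$ by Euclidean arc length as $a(\sigma)$, $|\sigma|\le\ell$, with $a(-\sigma)=-a(\sigma)$. The unit tangent $a'$ and the unit normal $ia'$ are even in $\sigma$. Write a vector at $a(\sigma)$ as $p=p_1a'+p_2\,ia'$. The points of $M$ over $\Gamma$ form the smooth two-sphere
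$$p_1^2+p_2^2=2\big(1-P(a(\sigma))\big).$$
Its equator $\{p_2=0\}$ is $\mathcal O$. The open hemispheres $\Sigma^\pm=\{\pm p_2>0\}$ are transverse to the flow. On each of them $(\sigma,p_1)$ are coordinates, and the symplectic form restricts to $dp_1\wedge d\sigma$, which has finite total area.

We need the following result. The first assertion is due to Hofer, Wysocki and Zehnder, and the second to Hryniewicz. No non-degeneracy is required.

\begin{prop}[{\cite{HWZ98}, \cite{Hr14}}]\label{prop;Hr}
On a strictly convex three-sphere around the origin of $\R^4$, the contact form $\lambda=\frac12(\langle p,dz\rangle-\langle z,dp\rangle)$ is dynamically convex. For a dynamically convex contact form on the three-sphere, every unknotted periodic Reeb orbit with self-linking number $-1$ bounds a disc-like global surface of section. This means an embedded closed disc whose interior is transverse to the flow and is met by every other orbit infinitely often in both time directions.
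\end{prop}

\begin{lem}\label{lem;global}
Every orbit in $M\setminus\mathcal O$ meets $\Sigma^+$ and $\Sigma^-$ alternately, and infinitely often in both time directions.
\end{lem}

\begin{proof}
Our flow is a reparametrization of the Reeb flow of $\lambda$ on $M$. The orbit $\mathcal O$ bounds the embedded disc $\overline{\Sigma^+}$, so it is unknotted.

To compute its self-linking number, orient this disc by $d\lambda$. Let $Y$ be a vector field on it whose contraction with an area form is the restriction of $\lambda$. Then $Y$ takes values in $\ker\lambda$ and is transverse to the boundary, so its total index is $1$. Over $\Sigma^+$, projection along the Reeb field identifies the tangent bundle with $\ker\lambda$, preserves orientation, and fixes $Y$. Hence the zeros of $Y$, viewed as a section of $\ker\lambda$, also add up to $1$. Along $\mathcal O$ the field $Y$ gives the framing defined by the disc. The self-linking number is therefore $-1$.

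By Proposition \ref{prop;Hr}, $\mathcal O$ bounds a disc-like global surface of section $\Sigma'$. Replace $\mathcal O$ by the torus of its normal directions. This gives a compact manifold $\widehat M$ with interior $M\setminus\mathcal O$. Both $\overline{\Sigma^+}$ and $\Sigma'$ become compact surfaces in $\widehat M$, each dual to a generator of $H^1(\widehat M;\Z)=\Z$.

Pass to the infinite cyclic cover of $\widehat M$. The lifts of $\overline{\Sigma^+}$ cut it into compact pieces, and each piece meets only finitely many lifts of $\Sigma'$. Every lift of $\Sigma'$ separates the cover and is crossed by the flow in one direction only, so a lifted orbit crosses it at most once. Consequently a lifted half-orbit meets infinitely many lifts of $\Sigma'$, and it cannot remain in one piece. So every half-orbit meets $\Sigma^+$.

Since $\Gamma$ separates $D$, crossings of $\Sigma^+$ and $\Sigma^-$ alternate.
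\end{proof}

Let $f:\Sigma^+\to\Sigma^-$ send a point to the next crossing of its orbit. By Lemma \ref{lem;global} and transversality, $f$ is a diffeomorphism, and it preserves $dp_1\wedge d\sigma$. Consider also
$$A(z,p)=(-z,-p),\qquad R(z,p)=(z,-p).$$
The first map commutes with the flow and the second reverses it. Both exchange $\Sigma^+$ and $\Sigma^-$. Define three maps of $\Sigma^+$ to itself by
$$\varphi=A\circ f,\qquad I_0=A\circ R,\qquad I_1=R\circ f.$$

\begin{lem}\label{lem;dictionary}
The maps $I_0$ and $I_1$ are smooth involutions reversing the area form, and $\varphi=I_0\circ I_1$. Moreover:
\begin{enumerate}
\item[(a).] the periodic orbits of $\varphi$ correspond bijectively to the periodic orbits of energy $h$ other than $\gamma$;
\item[(b).] a solution has a collision if and only if its $\varphi$-orbit meets $\Fix I_0$;
\item[(c).] a solution through a point of $\Fix I_1$ has an instant of rest.
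\end{enumerate}
\end{lem}

\begin{proof}
In coordinates $I_0(\sigma,p_1)=(-\sigma,p_1)$. Reversing the arc from $\xi$ to $f(\xi)$ shows that $f(Rf(\xi))=R\xi$, so $I_1^2$ is the identity. Since $f$ preserves the area form and $R$ reverses it, $I_1$ reverses it. The factorization follows from $R^2=\mathrm{id}$.

The point $\varphi^n(\xi)$ is the image under $A^n$ of the $n$-th crossing of the orbit of $\xi$. With Lemma \ref{lem;global} this gives (a). The origin is the point $\sigma=0$ of $\Gamma$, and $\Fix I_0=\{\sigma=0\}$, which gives (b). If $I_1\xi=\xi$, then the arc from $\xi$ to $f(\xi)$ is its own reversal. So $p=0$ at its middle instant, which gives (c).
\end{proof}

\section{Periodic points away from the collision line}\label{sec;disc}

Theorem \ref{thm;dichotomy} is now reduced to the following statement about maps of a disc, which occupies this section.

\begin{prop}\label{prop;disc}
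Let $\Sigma$ be an open disc with a smooth area form of finite total area. Let $I_0,I_1$ be smooth involutions of $\Sigma$ reversing this form, and put
$$\varphi=I_0\circ I_1,\qquad C=\Fix I_0,\qquad B=\Fix I_1.$$
Then either $\varphi$ has infinitely many periodic orbits disjoint from $C$, or it has exactly one periodic point, which lies in $B\cap C$.
\end{prop}

The orbit of a point of $B$ with even minimal period never meets $C$, as we shall see. We look for such points by iterating along powers of two, and we compare an area that grows linearly with the total area. Playing these two against each other is an idea familiar from Shelukhin's proof of the Hofer--Zehnder conjecture \cite{Sh22}. In our setting it takes an elementary form.

\begin{lem}\label{lem;arc}
Let $\psi$ be an orientation-preserving homeomorphism of the two-sphere which preserves a finite measure that is positive on non-empty open sets. Let $\beta$ be an open arc whose closure is an arc joining two distinct fixed points of $\psi$. Suppose that
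\begin{equation}\label{eq;free}
\psi^n(\beta)\cap\beta=\emptyset
\end{equation}
for $n=1$ and for infinitely many $n\ge1$. Then $\psi$ has no other fixed point.
\end{lem}

\begin{proof}
Suppose $y$ is a third fixed point. By \eqref{eq;free}, $y\notin\beta$. Remove the endpoints of $\beta$ from the sphere. By the Schoenflies theorem, we may identify what remains with $(\R/\Z)\times\R$ so that $\beta=\{0\}\times\R$.

Let $(\theta,r)$ be the coordinates on the universal cover $\R^2$, and let $T(\theta,r)=(\theta+1,r)$. Choose the lift $\tilde y$ of $y$ with $0<\theta(\tilde y)<1$, and the lift $\Psi$ of $\psi$ that fixes $\tilde y$. Since $\psi$ preserves orientation and both ends of the annulus, $\Psi$ commutes with $T$. It also preserves the lifted measure, for which each strip $\{k\le\theta<k+1\}$ has finite mass. Put $L=\{\theta<0\}$.

Take $n$ satisfying \eqref{eq;free}. The line $\Psi^n(\partial L)$ misses all lines $\theta\in\Z$. So it lies in a strip $\{k<\theta<k+1\}$ with $k\in\Z$, and it joins the two ends of this strip. The set $\Psi^n(L)$ is one of its two sides, and it is mapped into itself by $T^{-1}$. Therefore
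\begin{equation}\label{eq;strip}
\{\theta\le k\}\subset\Psi^n(L)\subset\{\theta<k+1\}.
\end{equation}
Both $\tilde y\notin L$ and $T^{-1}\tilde y\in L$ are fixed by $\Psi$. So $\Psi^n(L)$ contains the second point and not the first, which forces $k\in\{-1,0\}$.

Suppose that $k=0$ for $n=1$. Then $\overline L\subset\Psi(L)$, and $E=\Psi(L)\setminus L$ has positive measure. The sets $E,\Psi(E),\dots,\Psi^{n-1}(E)$ are disjoint and have equal measure. Their union is $\Psi^n(L)\setminus L$. By \eqref{eq;strip}, it lies in $\{0\le\theta<1\}$ whenever $n$ satisfies \eqref{eq;free}. This is impossible for large $n$.

If $k=-1$ for $n=1$, the same argument applies to $E=L\setminus\Psi(L)$. The union is now $L\setminus\Psi^n(L)$, which lies in $\{-1<\theta<0\}$.
\end{proof}

One degenerate case, which includes the Kepler problem itself, is handled by a theorem of Franks. By the Oxtoby--Ulam theorem, area in its statement may be any finite non-atomic measure which is positive on non-empty open sets and vanishes on the boundary.

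\begin{prop}[{\cite{Fr96}}]\label{prop;Franks}
If an area-preserving homeomorphism of the closed annulus is isotopic to the identity and has a periodic point, then it has infinitely many periodic points in the interior.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop;disc}]
An orientation-reversing involution of an open disc is topologically conjugate to a reflection (Brouwer and Ker\'ekj\'art\'o, see \cite{CK94}). So each of $B$ and $C$ is a smooth properly embedded line, and its two sides are exchanged by the corresponding involution. Each side then has half of the total area. If $B$ and $C$ were disjoint, one side of $B$ would lie in one side of $C$ and miss a non-empty open part of it, which is impossible. Hence there is a point $\xi_0\in B\cap C$, and $\varphi(\xi_0)=\xi_0$.

We have $I_1\varphi=\varphi^{-1}I_1$ and $I_0=\varphi I_1$. For $\xi\in B$ these give $I_1\varphi^n\xi=\varphi^{-n}\xi$ and $I_0\varphi^k\xi=\varphi^{1-k}\xi$. Thus, for $\xi\in B$ and all integers $n,k$,
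\begin{align}
\varphi^n\xi\in B&\iff\varphi^{2n}\xi=\xi,\label{eq;BB}\\
\varphi^k\xi\in C&\iff\varphi^{2k-1}\xi=\xi.\label{eq;BC}
\end{align}

Assume that only finitely many periodic orbits avoid $C$, and that there is a periodic point $\xi_1\ne\xi_0$. We shall reach a contradiction.

By \eqref{eq;BC}, the orbit of a point of $B$ with even minimal period avoids $C$. So there are only finitely many such points. Let $N\ge1$ be a common multiple of their periods and of the period of $\xi_1$. Put
$$\psi=\varphi^N,\qquad F=B\cap\Fix\psi.$$
We claim that
\begin{equation}\label{eq;doubling}
\xi\in B\ \text{ and }\ \psi^{2^j}\xi\in B\ \text{ for some } j\ge0\quad\Longrightarrow\quad\xi\in F.
\end{equation}
Indeed, by \eqref{eq;BB} the minimal period of such a point divides $2^{j+1}N$. If this period is odd, it divides $N$. If it is even, it divides $N$ by the choice of $N$. This proves the claim. We distinguish two cases.

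\emph{Case 1}: $F\ne B$. Extend $\psi$ to the sphere $\Sigma\cup\{\infty\}$ by fixing $\infty$. In this sphere $B\cup\{\infty\}$ is a Jordan curve, and $F\cup\{\infty\}$ is a closed subset of it containing the two points $\xi_0$ and $\infty$. So any component $\beta$ of $B\setminus F$ is an open arc joining two distinct fixed points of $\psi$. By \eqref{eq;doubling}, $\psi^{2^j}(\beta)\cap\beta=\emptyset$ for all $j\ge0$. Lemma \ref{lem;arc} says that $\psi$ has only two fixed points. But it fixes $\xi_0$, $\xi_1$ and $\infty$, a contradiction.

\emph{Case 2}: $F=B$. Let $m=2k-1$ be the largest odd divisor of $N$. All but finitely many points of $B$ have odd minimal period, so they are fixed by $\varphi^m$. By continuity $\varphi^m$ fixes every point of $B$. Then \eqref{eq;BC} gives $\varphi^k(B)\subset C$. Both sets are properly embedded lines, so they are equal. It follows that
$$X=\bigcup_{j\in\Z}\varphi^j(C)$$
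is a union of finitely many properly embedded lines, all fixed pointwise by $\varphi^m$.

Choose a point of $X$ that lies on the least possible number of these lines. No other line comes near it, so every nearby point of $X$ lies on all the lines through it. Hence $X$ coincides near this point with a single line $\Lambda$. Let $J$ be a short open arc of $\Lambda$ around the point, and let $\Omega$ be the component of $\Sigma\setminus X$ adjacent to $J$ on one chosen side.

The domain $\Omega$ is simply connected, because a closed disc in $\Sigma$ whose boundary misses $X$ cannot contain any point of a properly embedded line in $X$. It lies on one side of $\Lambda$. The map $\varphi^m$ preserves orientation and fixes $\Lambda$ pointwise, so it preserves $\Omega$.

Now $\Omega\cup J$ is a simply connected surface whose boundary is one open arc, so it is homeomorphic to a closed half-plane. Its one-point compactification is a closed disc. The map $\varphi^m$ extends to an area-preserving homeomorphism of this disc which is the identity on the boundary.

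Since $\Omega$ has finite area, $\varphi^m$ has a recurrent point in $\Omega$. By Brouwer's plane translation theorem it has a fixed point in $\Omega$. The map is smooth there, so we may replace this point by its circle of directions. We obtain an area-preserving homeomorphism of a closed annulus which fixes one boundary circle pointwise, and hence is isotopic to the identity.

By Proposition \ref{prop;Franks}, $\varphi^m$ has infinitely many periodic points in $\Omega$. They lie outside $X$, so their $\varphi$-orbits avoid $C$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;dichotomy}]
Apply Proposition \ref{prop;disc} to the involutions $I_0,I_1$ of $\Sigma^+$ constructed in Section \ref{sec;section}.

If infinitely many periodic orbits of $\varphi$ avoid $\Fix I_0$, then Lemma \ref{lem;dictionary} gives infinitely many collision-free periodic orbits. This is case (a).

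Otherwise $\varphi$ has a single periodic point, lying in $\Fix I_0\cap\Fix I_1$. By Lemma \ref{lem;dictionary} it corresponds to a collision-brake orbit, and the only other periodic orbit is the collision-brake orbit $\gamma$. This is case (b). The two cases exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;small}]
Take $\varepsilon=1$ in case (i). In both cases
$$P(z)=|h|\,|z|^2-\varepsilon|z|^2W(z^2).$$
Consider the disc $|z|^2\le2/|h|$. On its boundary $P=2+O(|\varepsilon/h|)$, and inside it the Hessian of $P$ is $2|h|\,\mathrm{Id}+O(|\varepsilon|)$. The implied constants are uniform for $|h|$ bounded away from zero. So when $h\to-\infty$ with $\varepsilon=1$, or $\varepsilon\to0$ with $h$ fixed, the set $D$ lies in this disc and \eqref{eq;U2} holds. Theorem \ref{thm;dichotomy} then applies.
\end{proof}

\end{document}
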